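\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\GG}{\mathcal G}
\newcommand{\rd}{\mathrm d}
\newcommand{\bz}{\mathbf z}

\begin{document}
\title[The polyharmonic Gelfand problem]{The polyharmonic Gelfand problem with clamped boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The solution set of $(-\Delta)^m u=\lambda e^u$ in the unit ball of $\RR^n$ with clamped boundary conditions is investigated for every $m\ge2$. It is shown to be a single analytic curve. For $n>2m$ the curve converges to the unique radially symmetric singular solution, and it has infinitely many turning points below the dimension predicted by the Hardy--Rellich inequality. Two new phenomena occur for large $m$. A turning point persists beyond that dimension, the transition to uniqueness taking place at $n=2m+2\log_2m+O(\log\log m)$. In addition, for $n\ge2m+9$, the singular solution is not asymptotically self-similar but oscillates periodically in $\log|x|$ near the origin.
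\end{abstract}

\maketitle

\section{Introduction}

The Gelfand equation $-\Delta u=\lambda e^u$ originates in combustion theory and is the standard example of an eigenvalue problem whose solution set depends on the space dimension. In the unit ball $\BB$ of $\RR^n$, with $u=0$ on the boundary, this set was determined by Joseph and Lundgren \cite{JL73}. It is a curve with one turning point for $n\le2$, infinitely many for $3\le n\le9$, and none for $n\ge10$. For $n\ge3$ it ends at the singular solution $-2\log|x|$. Lions \cite[Section~4.2(c)]{Li82} asked for a description of the solution set of the higher-order analogues. With clamped boundary conditions the problem reads
\begin{align}
(-\Delta)^m u&=\lambda e^u &&\text{in }\BB\ ,\label{eq}\\
u=\partial_r u=\dots=\partial_r^{m-1}u&=0 &&\text{on }\partial\BB\ ,\label{bc}
\end{align}
where $\lambda>0$ and $r=|x|$. The phase plane analysis of \cite{JL73} is not available for $m\ge2$, and $-2m\log|x|$ no longer satisfies the boundary conditions.

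For $m=2$ the study of \eqref{eq}-\eqref{bc} was begun in \cite{AGGM05}. It was proved in \cite{DDGM07}, partly with computer assistance, that the extremal solution is bounded if and only if $n\le12$. D\'avila, Flores, and Guerra \cite{DFG09} then obtained the uniqueness of the radial singular solution for $n\ge5$, infinitely many solutions for one value of $\lambda$ when $5\le n\le12$, and uniqueness when $n\ge13$. This is the closest earlier work. For $m\ge3$, solutions are known to be positive \cite{Bo05} and radially symmetric \cite{BGW08}, and entire solutions are studied in \cite{FF16}, but we know of no description of the solution set in the ball. Regularity results for stable solutions, such as \cite{CEG10} in the fourth-order case and \cite{Xi26} in the fractional case, concern only the part of the curve before its first turning point.

\bigskip

We treat all orders. Throughout, $m\ge2$ and $n\ge2$, and $\GG$ is the Green operator of $(-\Delta)^m$ with boundary conditions \eqref{bc}. A \emph{weak solution} is a function $u$ with $e^u\in L_1(\BB)$ and $u=\lambda\GG e^u$. A \emph{singular solution} is an unbounded radially symmetric weak solution.

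\begin{theorem}\label{T1}
The classical solutions to \eqref{eq}-\eqref{bc} form a real analytic curve $(\Lambda(s),U(s))$, $s\in(0,\infty)$, in $\RR\times C(\bar\BB)$, parametrized by the value $s$ of the solution at the origin. The curve emanates from $(0,0)$, and $\lambda_*:=\sup\Lambda$ is finite. Moreover:
\begin{itemize}
\item[(i)] If $n\le2m$, then $\Lambda(s)\to0$ as $s\to\infty$. In particular, there are at least two solutions for each $\lambda\in(0,\lambda_*)$.
\item[(ii)] If $n>2m$, there is exactly one pair $(\lambda_\infty,\omega)$ such that $\omega$ is a singular solution with $\lambda=\lambda_\infty$. The function $\omega+2m\log|x|$ is bounded. As $s\to\infty$, $U(s)\to\omega$ in $C^{2m}_{loc}(\bar\BB\setminus\{0\})$ and $\Lambda(s)-\lambda_\infty=O(e^{-\delta s})$ for some $\delta>0$.
\end{itemize}
\end{theorem}

To describe the turning points, that is, the local extrema of $\Lambda$, we write $(a)_m=a(a+1)\cdots(a+m-1)$ and set
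\begin{equation}\label{const}
\mu:=\frac n2-m\ ,\qquad \beta:=m!\,(\mu)_m\ ,\qquad H:=\big((\mu/2)_m\big)^2\ .
\end{equation}
For $n>2m$, the function $-2m\log|x|$ solves \eqref{eq} with $\lambda=4^m\beta$, while $4^mH$ is the optimal constant in the Hardy--Rellich inequality \cite{DH98}
\begin{equation}\label{HR}
\int_\BB\varphi\,(-\Delta)^m\varphi\,\rd x\ge4^mH\int_\BB\frac{\varphi^2}{|x|^{2m}}\,\rd x\ ,\qquad\varphi\in H_0^m(\BB)\ .
\end{equation}
The quotient $H/(\mu\beta)$ is increasing and unbounded in $\mu>0$. Let $n_1(m)$ be the smallest $n>2m$ with $H\ge\beta$. This is the dimension from which $-2m\log|x|$ is stable. Let $n_2(m)$ be the smallest $n>2m$ with $H>C_0\mu\beta\log m$, where $C_0$ is the absolute constant of Proposition~\ref{Pstable}. Then $n_1(2)=13$, $n_1(3)=15$ and, as $m\to\infty$ (see Appendix~\ref{app}),
\begin{equation}\label{asy}
\begin{split}
n_1(m)&=2m+2\log_2m-\log_2\log m+O(1)\ ,\\
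n_2(m)&=2m+2\log_2m+3\log_2\log m+O(1)\ .
\end{split}
\end{equation}

\begin{theorem}\label{T2}
Let $n>2m$.
\begin{itemize}
\item[(i)] If $n<n_1(m)$, then $\Lambda-\lambda_\infty$ changes sign infinitely often. Hence there are infinitely many turning points and infinitely many classical solutions for $\lambda=\lambda_\infty$, and the number of solutions tends to infinity as $\lambda\to\lambda_\infty$.
\item[(ii)] If $n\ge n_2(m)$, then $\Lambda'>0$. Hence $\lambda_*=\lambda_\infty$, there is exactly one classical solution for $\lambda\in(0,\lambda_*)$, and there is none for $\lambda\ge\lambda_*$.
\item[(iii)] There is an absolute constant $C$ such that, for $m$ large enough and $n\le2m+2\log_2m-C$, the curve has a turning point at which $\Lambda=\lambda_*$.
\end{itemize}
\end{theorem}

For $m=1,2$ the turning points disappear exactly at the dimension $n_1(m)$. By (iii) and \eqref{asy} this rule is false for large $m$, and it fails in a number of dimensions which tends to infinity. The end point also changes its nature.

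\begin{theorem}\label{T3}
Let $m$ be large enough and $n\ge2m+9$. There is a non-constant periodic function $p$ such that the limit points, as $t_0\to-\infty$, of the functions
$$
t\longmapsto\big(\omega(x)+2m\log|x|\big)\big|_{|x|^2=e^{t_0+t}}
$$
for locally uniform convergence are exactly the translates of $p$. In particular, $|x|^{2m}e^{\omega(x)}$ has no limit as $x\to0$.
\end{theorem}

\begin{remark}
We do not determine the exact number of turning points when $n\le2m$ or $n_1(m)\le n<n_2(m)$. The constant $C_0$ is large, and for small $m$ a better range for Theorem~\ref{T2}~(ii) is given in Remark~\ref{Rexp}.
\end{remark}

Our strategy is borrowed from the work of Lauren\c{c}ot and Walker \cite{LW14} on a fourth-order MEMS model. There, the missing maximum principle is replaced by a sign-preserving property of the clamped operator on radial functions \cite{LW15}, which also controls the sign changes of the intermediate quantity $\Delta u$. The resulting monotonicity of the profiles is used to follow an analytic curve of solutions up to its end point. In Section~\ref{sec2} we carry this out at order $2m$ by counting the sign changes along the whole chain of factors of $(-\Delta)^m$. The count itself is the classical one for two-term equations \cite{El97} and cyclic feedback systems \cite{MS90}. A parametrization by the central value was used for fourth-order problems in \cite{Ko04}.

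The main difficulty is to identify the end point when $n>2m$. The Emden--Fowler transform of \eqref{eq} has no Hamiltonian, in contrast to the conformally invariant case (for which see \cite{Ko26}). By Theorem~\ref{T3} it may have non-constant periodic solutions, and then it has no strict Lyapunov function. We show in Section~\ref{sec3}, by a continuation in the dimension, that the solutions of its linearization which have exactly $m$ sign changes nevertheless decay exponentially. The tangent to the curve is such a solution, and this gives Theorem~\ref{T1}~(ii) in Section~\ref{sec4}, where Theorem~\ref{T3} is also proved. Theorem~\ref{T2} is the subject of Section~\ref{sec5}. Its first part relies on intersection numbers, a tool familiar from second-order problems \cite{Mi14}.

\section{Radially symmetric solutions}\label{sec2}

Classical solutions are positive by Boggio's principle \cite{Bo05}. They are then radially symmetric by \cite{BGW08}, where symmetry is proved for bounded positive solutions to $(-\Delta)^mu=f(u)$, \eqref{bc}, with $f$ continuous, non-decreasing, and $f(0)\ge0$. We therefore consider only radial functions and put
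$$
\nu:=n/2=m+\mu\ ,\qquad \rho:=|x|^2=e^t\ .
$$
The profiles $u,v,h,\varphi,\Phi$ are regarded as functions of $\rho$, and $w,z,\psi,d$ as functions of $t$. For the latter, a prime or $D$ stands for $\rd/\rd t$. Testing on powers of $\rho$ shows that
\begin{equation}\label{fact}
(-\Delta)^m=(-4)^m\rho^{1-\nu}\partial_\rho^m\rho^{\nu+m-1}\partial_\rho^m=4^m\rho^{-m}P(D)\ ,
\end{equation}
where
$$
P(\zeta):=\prod_{j=0}^{m-1}(j-\zeta)(\zeta+\mu+j)\ .
$$
If $u$ is a radial solution to \eqref{eq}, then $w:=u+mt+\log(4^{-m}\lambda)$ solves
\begin{equation}\label{ode}
P(D)w=e^w-\beta\ .
\end{equation}

\subsection{Sign-preserving properties}

\begin{lemma}\label{Lrep}
Let $h\in L_1(\BB)$ be radial and $c_m:=4^{-m}((m-1)!)^{-2}$. Then $u=\GG h$ is given by
\begin{equation}\label{rep1}
u(\rho)=\int_\rho^1\Big(1-\frac\rho\eta\Big)^{m-1}\Phi(\eta)\,\frac{\rd\eta}{\eta}\ ,
\end{equation}
where
\begin{equation}\label{rep2}
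\begin{split}
\Phi(\eta)=\Phi[h](\eta)&:=c_m\eta^m\int_0^1(1-\tau)^{m-1}\tau^{\nu-1}h(\tau\eta)\,\rd\tau\\
&=c_m\eta^{-\mu}\int_0^\eta\Big(1-\frac\xi\eta\Big)^{m-1}\xi^{\nu-1}h(\xi)\,\rd\xi\ .
\end{split}
\end{equation}
If $h\ge0$, then $u$ is non-negative and non-increasing, and $\eta^\mu\Phi$ is non-decreasing. If $h$ is non-increasing, so is $\eta^{-m}\Phi$. If $h$ is smooth and $(-\partial_\rho)^jh\ge0$ for $0\le j\le k$, then $(-\partial_\rho)^ju\ge0$ for $0\le j\le k+m$.
\end{lemma}

\begin{proof}
For polynomial $h$, integrate \eqref{fact} $m$ times from $\rho=0$ and $m$ times from $\rho=1$. The general case follows by density. The sign properties are read off from the formulas and from $(-\partial_\rho)^mu=(m-1)!\,\rho^{-m}\Phi$.
\end{proof}

We next consider non-trivial solutions to
\begin{equation}\label{lin}
P(D)z=Vz\ ,
\end{equation}
where $V$ is continuous and positive on an interval. Set $\zeta_i:=i$ and $\zeta_{m+i}:=i+1-\nu$ for $0\le i\le m-1$, and
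$$
z_0:=z\ ,\qquad z_{i+1}:=z_i'-\zeta_iz_i\ ,\qquad \bz:=(z_0,\dots,z_{2m-1})\ .
$$
Then $z_{2m}=(-1)^mVz_0$, and $z_i=\rho^i\partial_\rho^iz$ for $i\le m$. At times when no $z_i$ vanishes, let $N(z)$ be the number of sign changes in the sequence $z_0,\dots,z_{2m}$. It has the parity of $m$. All statements on $N$ refer to such times.

\begin{lemma}\label{LN}
The zeros of the $z_i$ are isolated, and $N(z)$ is non-increasing in $t$. If $k$ consecutive entries of $\bz$ vanish at $t_0$, then $N(z)\ge k$ just before $t_0$, and $N(z)$ drops at $t_0$ if $k\ge2$.
\end{lemma}

\begin{proof}
Read the indices cyclically, passing from $z_{2m}$ to $z_0$ by the factor $(-1)^m/V$. Let $z_i,\dots,z_{i+k-1}$ be a maximal block of entries vanishing at $t_0$. Since $z\not\equiv0$, we have $k<2m$. By successive integrations, $z_{i+j}(t)$ has the sign of $(t-t_0)^{k-j}z_{i+k}(t_0)$ for $t$ near $t_0$. Thus $z_i,\dots,z_{i+k}$ has $k$ sign changes before $t_0$ and none after, while the pair $z_{i-1},z_i$ gains at most one. Each block therefore lowers $N$ by at least $k-1$.
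\end{proof}

Bounds of the form $N\ge k$ or $N\le k$ clearly persist when $\bz$ converges to a non-trivial solution of an equation of type \eqref{lin}. We use this without further mention.

\begin{lemma}\label{Lreg}
Let $b>0$ and $z\not\equiv0$ be radial and analytic in $\bar\BB$ with $(-\Delta)^mz=bz$. Then $N(z)\le m$ on $(-\infty,0)$, and $N(z)\le m-2$ if $z$ vanishes at the origin. Consequently, if $m-1$ consecutive entries of $\bz(0)$ vanish, then $N(z)\equiv m$ and $z$ does not vanish at the origin.
\end{lemma}

\begin{proof}
Equation \eqref{lin} holds with $V=4^{-m}\rho^mb$. For $m\le i<2m$ we have $z_i=O(\rho^m)$ and $\zeta_i<m$, so that
\begin{equation}\label{volt}
z_i(t)=\int_{-\infty}^te^{\zeta_i(t-t')}z_{i+1}(t')\,\rd t'\ .
\end{equation}
Since $z\sim c\rho^k$ with $c\ne0$ and $k\ge0$, the functions $z_m,\dots,z_{2m}$ have the same sign near $t=-\infty$. Hence $N\le m$ there. If $k\ge1$, then also $z_0z_1>0$, and $N\le m-2$ by parity. Lemma~\ref{LN} and parity give the remaining assertions.
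\end{proof}

\subsection{An analytic curve of solutions}

We begin with a universal bound.

\begin{lemma}\label{Lup}
For every radial weak solution and every $\theta\in(0,1)$,
$$
e^w=4^{-m}\rho^m\lambda e^u\le m!\,(\nu)_m\,\frac{m\log(1/\theta)}{(1-\theta)^m}\ .
$$
\end{lemma}

\begin{proof}
Let $h=\lambda e^u$ and $W:=4^{-m}\rho^mh/(m!\,(\nu)_m)$. By Lemma~\ref{Lrep}, $h$ and $(-\partial_\rho)^mu$ are non-increasing, and $(-\partial_\rho)^mu\ge4^{-m}h/(\nu)_m$. Formula \eqref{rep1} then gives $u(\theta\rho)-u(\rho)\ge(1-\theta)^mW(\rho)$, whence
$$
W(\theta\rho)\ge\theta^me^{(1-\theta)^mW(\rho)}\,W(\rho)\ .
$$
If the bound failed at $\rho_0$, the sequence $W(\theta^k\rho_0)$ would grow faster than any geometric sequence. But $W\le C\rho^{-\mu}$, since $h$ is non-increasing and integrable.
\end{proof}

Taking $\rho=1$ shows that $\lambda_*<\infty$.

\begin{proposition}\label{Pcurve}
For each $\sigma\in\RR$ there is exactly one classical solution $(\lambda_\sigma,u_\sigma)$ with $\log\lambda_\sigma+u_\sigma(0)=\sigma$, and it depends analytically on $\sigma$. The map $\sigma\mapsto s=u_\sigma(0)$ is an increasing diffeomorphism from $\RR$ onto $(0,\infty)$. Moreover, if $w_\sigma$ is the corresponding solution to \eqref{ode}, then
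\begin{equation}\label{levels}
N(\partial_\sigma w_\sigma)\equiv m\ ,\qquad N(m\,\partial_\sigma w_\sigma-w_\sigma')\le m-2\quad\text{on }(-\infty,0)\ .
\end{equation}
\end{proposition}

\begin{proof}
In terms of $v=u+\log\lambda$, we look for zeros of the analytic map
$$
F(\sigma,v):=v-\sigma-\GG e^v+(\GG e^v)(0)
$$
in the space of continuous radial functions. They are analytic in $\bar\BB$ by elliptic regularity. Let $z$ be either the difference of two zeros with the same $\sigma$, or an element of the kernel of $F_v$ at a zero. Then $z$ solves an equation as in Lemma~\ref{Lreg}, vanishes at the origin, and satisfies $z_1(0)=\dots=z_{m-1}(0)=0$. So $z\equiv0$. Thus there is at most one zero for each $\sigma$, and $F_v$, a compact perturbation of the identity, is invertible there.

Every zero satisfies $v\le\sigma$, so that $\|v-\sigma\|_{C^1}\le Ce^\sigma$. The set of $\sigma$ for which a zero exists is therefore open and closed. It contains all very negative $\sigma$ by the contraction principle, and thus equals $\RR$.

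The functions $z:=\partial_\sigma w_\sigma$ and $\psi:=w_\sigma'=m+\rho\partial_\rho u_\sigma$ solve \eqref{lin} with $V=e^{w_\sigma}$. Their values at the origin are $1$ and $m$. At $t=0$, \eqref{bc} gives $z_1=\dots=z_{m-1}=0$ and
\begin{equation}\label{psibc}
\psi_0=m\ ,\qquad\psi_1=\dots=\psi_{m-2}=0\ ,\qquad\psi_{m-1}=\partial_\rho^mu_\sigma(1)\ne0\ .
\end{equation}
Hence $mz-\psi$ is non-trivial and vanishes at the origin, and \eqref{levels} follows from Lemma~\ref{Lreg}.

Finally, $\rd s/\rd\sigma=1-z|_{t=0}$. If this vanished, the first $m-1$ entries of $mz-\psi$ would vanish at $t=0$, contrary to Lemma~\ref{Lreg}. Since $s>0$, $(\lambda_\sigma,s)\to(0,0)$ as $\sigma\to-\infty$, and $s\ge\sigma-\log\lambda_*$, the proof is complete.
\end{proof}

\subsection{Low dimensions}

\begin{proof}[Proof of Theorem~\ref{T1}~(i)]
Assume for contradiction that there are solutions $(\lambda_k,u_k)$ with $\lambda_k\ge c>0$ and $u_k(0)\to\infty$, and let $\Phi_k=\Phi[\lambda_ke^{u_k}]$. By Lemma~\ref{Lup}, $u_k(1/2)$ is bounded. As $\mu\le0$, $\Phi_k$ is non-decreasing, so \eqref{rep1} bounds $\Phi_k(3/4)$. Hence $\Phi_k(1)\le(4/3)^m\Phi_k(3/4)\le C$. If $\mu<0$, then $\Phi_k\le C\eta^{-\mu}$ and $u_k(0)\le C$, a contradiction.

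For $\mu=0$ we use a dichotomy in the spirit of \cite{BM91}. Suppose that $\Phi_k(\eta_1)\le m-\varepsilon$ along a subsequence, for some $\eta_1,\varepsilon>0$. Then $u_k\le(m-\varepsilon)\log(1/\rho)+C$, whence $\Phi_k\le C\eta^\varepsilon$ and again $u_k(0)\le C$. Otherwise $\liminf\Phi_k\ge m$ everywhere. Fatou's lemma then gives first $\liminf u_k\ge m\log(1/\rho)-C$ and next $\Phi_k(1)\to\infty$, which is impossible.
\end{proof}

\section{The autonomous equation}\label{sec3}

In this section $\mu$ is an arbitrary positive real number, and $\nu$, $\beta$, $P$, $\zeta_i$ are defined from it as above. The only constant solution to \eqref{ode} is $\log\beta$, and we count it among the periodic solutions. By interpolation, a bound on a solution on an interval of length at least one yields bounds on its derivatives.

Write $P(\zeta)=-\zeta Q(\zeta)$ and introduce the probability densities
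$$
k_1(\tau):=(m-1)\tau(1-\tau)^{m-2}\ ,\qquad k_2(\tau):=\frac{\tau^\mu(1-\tau)^{m-1}}{B(\mu,m)}
$$
with respect to $\rd\tau/\tau$ on $(0,1)$, where $B$ is the Beta function. For a radial weak solution, Lemma~\ref{Lrep} reads
\begin{equation}\label{conv}
m-w'(t)=\int_\rho^1k_1\Big(\frac\rho\eta\Big)\Phi(\eta)\frac{\rd\eta}\eta\ ,\qquad
\Phi(\eta)=\frac m\beta\int_0^\eta k_2\Big(\frac\xi\eta\Big)e^{w(\log\xi)}\frac{\rd\xi}\xi\ .
\end{equation}
Composing these two integrals without the restriction $\eta\le1$ gives a convolution in $t$. Its kernel $K$ is positive, continuous, and exponentially decaying, locally uniformly in $\mu$. Evaluating Beta integrals, we find $K*e^{\zeta t}=e^{\zeta t}/Q(\zeta)$ for $-\mu<\mathrm{Re}\,\zeta<1$. Since $Q(0)=\beta/m$, periodic solutions to \eqref{ode} satisfy
\begin{equation}\label{perK}
w'=m-K*e^w\ .
\end{equation}

\begin{lemma}\label{Llow}
Let $w\le M$ be a periodic solution to \eqref{ode}, or correspond to a radial weak solution. There is $L$, depending on $M$ and locally uniform in $\mu$, such that $w'(t)\ge m/2$ whenever $w(t)\le-L$.
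\end{lemma}

\begin{proof}
In both cases $0\le m-w'\le K*e^w$, with $e^w$ extended by zero if necessary. Thus $|w'|\le C$. If $w(t)\le-L$, then $e^{w(t')}\le\min\{e^M,e^{-L+C|t-t'|}\}$, and $K*e^w(t)\le m/2$ for $L$ large.
\end{proof}

\subsection{Limit sets and Floquet multipliers}

In the variables $w_0=w$, $w_{i+1}=w_i'-\zeta_iw_i$, equation \eqref{ode} and its time reversal are monotone cyclic feedback systems. This means that the derivative of each variable depends only on that variable and, strictly monotonically, on the next one. We use two results of Mallet-Paret and Smith \cite[Main Theorem and Section~2]{MS90}, stated here for our equations.

\medskip

\noindent\textbf{(PB)} Let $w$ be a bounded solution to \eqref{ode} on $(-\infty,0]$, and let $\alpha(w)$ be the set of locally uniform limits of $w(t_k+\cdot)$, $t_k\to-\infty$. Then either $\alpha(w)$ consists of the translates of one non-constant periodic solution, or every element of $\alpha(w)$ tends to $\log\beta$ as $t\to\pm\infty$.

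\medskip

\noindent\textbf{(F)} Let $V>0$ be $T$-periodic, and order the Floquet multipliers of \eqref{lin} so that $|\kappa_1|\ge\dots\ge|\kappa_{2m}|$. For $0\le k\le2m$ with the parity of $m$, let $E_k$ be the real generalized eigenspace of $\kappa_k$ and $\kappa_{k+1}$, indices outside $\{1,\dots,2m\}$ being omitted. Then $|\kappa_{k-1}|>|\kappa_k|$ if $k\ge2$, and $N\equiv k$ on $E_k\setminus\{0\}$.

\medskip

Normalized translates of a solution accumulate in its component of lowest index as $t\to\infty$, and in that of highest index as $t\to-\infty$. Hence a solution with $N\ge k$ on $\RR$ belongs to $\bigoplus_{j\ge k}E_j$, and a solution with $N\equiv m$ on $\RR$ belongs to $E_m$.

Furthermore, $P(-\mu-\zeta)=P(\zeta)$, so $z\mapsto e^{\mu t}z$ maps the solutions to \eqref{lin} onto those of the adjoint equation. The multipliers are thus invariant under $\kappa\mapsto e^{-\mu T}/\kappa$, and
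\begin{equation}\label{dual}
|\kappa_m\kappa_{m+1}|=e^{-\mu T}\ .
\end{equation}
The multipliers of a periodic solution $w$ to \eqref{ode} are understood to be those of $V=e^w$.

\begin{lemma}\label{Lred}
Let $w$ be a bounded solution to \eqref{ode} on $(-\infty,0]$. Let $z$ be a non-trivial solution to \eqref{lin}, where $V-e^w\to0$ as $t\to-\infty$. Then there are a periodic $\tilde w\in\alpha(w)$ and a non-trivial solution $\tilde z$ to $P(D)\tilde z=e^{\tilde w}\tilde z$ on $\RR$ which inherits any bound on $N(z)$, and any constant weak sign of $z$, valid near $-\infty$.

If, in addition, $\bz$ is bounded and $N(z)\ge k$, where $k\ge1$ has the parity of $m$, then $\tilde w$ can be chosen with $|\kappa_k|\ge1$.
\end{lemma}

\begin{proof}
Pick $t_l\to-\infty$. In the bounded case, pick them so that $|\bz(t_l)|\ge\frac12\sup_{t\le t_l}|\bz(t)|$. Along a subsequence, $w(t_l+\cdot)$ and $z(t_l+\cdot)/|\bz(t_l)|$ converge. If the limit of $w$ is not periodic, it tends to $\log\beta$ at $-\infty$ by (PB), and we repeat the construction once. In the bounded case, $\tilde z$ is bounded on $(-\infty,0]$ and belongs to $\bigoplus_{j\ge k}E_j$. This is impossible if $|\kappa_k|<1$.
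\end{proof}

\subsection{Periodic solutions}

The next result is the core of the proof of Theorem~\ref{T1}.

\begin{proposition}\label{Pkey}
For every $\mu>0$, every periodic solution to \eqref{ode} satisfies $|\kappa_m|<1$.
\end{proposition}

\begin{proof}
Let $\mathcal M$ be the set of $\mu>0$ for which some periodic solution has $|\kappa_m|\ge1$.

\textbf{Step 1: Constant solutions.} The Floquet exponents of $\log\beta$ are the roots of $P=\beta$. We have $P(0)=P(-\mu)=0$ and $P(-\mu/2)=H$, and $P$ increases from $H$ to $\infty$ along both halves of the line $\mathrm{Re}\,\zeta=-\mu/2$. So at least two roots, counted with multiplicity, lie in the strip $-\mu<\mathrm{Re}\,\zeta<0$. By symmetry, at most $m-1$ roots satisfy $\mathrm{Re}\,\zeta\ge0$. Thus $|\kappa_m|<1$.

\textbf{Step 2: $\mathcal M$ is open.} Let $w$ be periodic with $|\kappa_m|\ge1$. It is non-constant by Step~1, so $w'$ is an eigenfunction for the multiplier $1$ and lies in some $E_k$. We cannot have $k>m$, as $|\kappa_{m+1}|<1$ by \eqref{dual}. We cannot have $k<m$, as then $|\kappa_m|<1$. Hence
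$$
N(w')\equiv m\qquad\text{and}\qquad|\kappa_{m-1}|>\kappa_m=1>|\kappa_{m+1}|\ .
$$
Since the multiplier $1$ is simple, the periodic solution persists for nearby $\mu$, by the implicit function theorem applied to a Poincar\'e map. The perturbed solutions still have $N(w')\equiv m$, and hence $\kappa_m=1$.

\textbf{Step 3: $\mathcal M$ is closed in $(0,\infty)$.} Let $\mu_l\in\mathcal M$ converge to $\mu>0$, with periodic solutions $w^l$ as in Step~2. By \eqref{perK}, $(w^l)'\le m$. At a maximum point of $w^l$ we therefore get
$$
m=K*e^{w^l}\ge e^{\max w^l-m}\int_0^1K\,\rd t\ .
$$
So the $w^l$ are uniformly bounded from above. They are uniformly bounded from below by Lemma~\ref{Llow}, applied at a minimum point.

Let $z^l$ be the multiple of $(w^l)'$ for which, after a translation, $\max|\bz^l|=|\bz^l(0)|=1$. In the limit we obtain a bounded solution $w$ to \eqref{ode} and a non-trivial bounded solution $z$ to its linearization with $N(z)\equiv m$. By Lemma~\ref{Lred}, $\mu\in\mathcal M$.

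\textbf{Step 4: Small $\mu$.} For $\xi>0$ we have $P(i\xi)=|P(i\xi)|e^{-i\Theta(\xi)}$ with
\begin{equation}\label{Theta}
\Theta(\xi):=\sum_{j=0}^{m-1}\Big(\arctan\frac{j+\mu}\xi-\arctan\frac j\xi\Big)\ .
\end{equation}
If $\mu\le1$, then $0<\Theta<\pi/2$, so that $\xi\,\mathrm{Im}\,P(i\xi)<0$ for $\xi\ne0$. Multiply \eqref{ode} by $w'$ and integrate over a period. This gives $\sum_k\xi_k\,\mathrm{Im}\,P(i\xi_k)\,|\hat w_k|^2=0$, where $\xi_k=2\pi k/T$. Hence every periodic solution is constant, and $\mathcal M\cap(0,1]=\emptyset$. By connectedness, $\mathcal M$ is empty.
\end{proof}

\begin{corollary}\label{Cdecay}
Given $M>0$, there are $C,\delta>0$ with the following property. If $w$ solves \eqref{ode} on $[a,b]$ with $|w|\le M$, and $z$ solves \eqref{lin} with $V=e^w$ and $N(z)\ge m$, then
$$
|\bz(b)|\le Ce^{-\delta(b-a)}|\bz(a)|\ .
$$
\end{corollary}

\begin{proof}
There is $L=L(M)$ such that, for each $t\in[a+L,b]$, some $t'\in[t-L,t]$ satisfies $|\bz(t')|\ge2|\bz(t)|$. Indeed, otherwise a limit of normalized translates would give a bounded $w$ and a non-trivial bounded $\bz$ on $(-\infty,0]$ with $N(z)\ge m$. This is excluded by Lemma~\ref{Lred} and Proposition~\ref{Pkey}.

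Iterating backwards from $b$, we reach $[a,a+L)$ after at least $(b-a)/L-1$ steps. On that interval $|\bz|\le C|\bz(a)|$ by Gronwall's lemma.
\end{proof}

\section{End point}\label{sec4}

From now on $n>2m$. For $\sigma\ge m$ we put $t_\sigma:=-\sigma/m$ and $\rho_\sigma:=e^{t_\sigma}$.

\subsection{Convergence and uniqueness}

\begin{lemma}\label{Lbdd}
The functions $w_\sigma$ are bounded on $[t_\sigma,0]$, uniformly in $\sigma\ge m$. If $\tilde w$ corresponds to a singular solution, then $\tilde w$ is bounded on $(-\infty,0]$.
\end{lemma}

\begin{proof}
The upper bounds are given by Lemma~\ref{Lup}. Since also $\lambda_\sigma e^{u_\sigma}\le e^\sigma$, we have $\Phi(\eta)\le C\min\{1,(\eta/\rho_\sigma)^m\}$. Thus
$$
-\partial_\rho u_\sigma\le(m-1)\int_0^1\Phi(\eta)\,\eta^{-2}\,\rd\eta\le C/\rho_\sigma\ ,
$$
and $w_\sigma(t_\sigma)=u_\sigma(\rho_\sigma)-u_\sigma(0)-m\log4\ge-C$. By Lemma~\ref{Llow}, $w_\sigma\ge-C$ on $[t_\sigma,0]$.

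If $\tilde w(t_0)\le-L$ for some $t_0$, then Lemma~\ref{Llow} gives $\tilde w'\ge m/2$ on $(-\infty,t_0]$. Then $\Phi\le C\eta^{m/2}$ by \eqref{conv}, and the solution is bounded by \eqref{rep1}, a contradiction.
\end{proof}

\begin{lemma}\label{Lint}
Let $\tilde w$ correspond to a singular solution, and let $d^\sigma:=w_\sigma-\tilde w$. Then $N(d^\sigma)\equiv m$ on $(-\infty,0)$. For $t_0\le0$, the number of zeros of $d^\sigma$ in $(-\infty,t_0)$ is finite, and it is constant on every interval of values of $\sigma$ on which $d^\sigma(t_0)\ne0$.
\end{lemma}

\begin{proof}
The function $d^\sigma$ solves \eqref{lin} with $V=\int_0^1e^{\theta w_\sigma+(1-\theta)\tilde w}\rd\theta$. It tends to $-\infty$ as $t\to-\infty$, locally uniformly in $\sigma$. For $m\le i<2m$, the entry $d_i^\sigma$ is bounded and $\zeta_i\le-\mu<0$, so \eqref{volt} holds. As in Lemma~\ref{Lreg}, we deduce $N\le m$.

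Since $d_1^\sigma=\dots=d_{m-1}^\sigma=0$ at $t=0$, Lemma~\ref{LN} and parity give $N\equiv m$. By the same lemma, the zeros of $d^\sigma$ in $(-\infty,0)$ are simple, and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}~(ii)]
\textbf{Step 1: Convergence.} Let $z=\partial_\sigma w_\sigma$. We claim that $|\bz(t_\sigma)|$ is bounded for $\sigma\ge m$. If not, divide $mz$ and $mz-w_\sigma'$ by $|\bz(t_\sigma)|$. By Lemma~\ref{Lbdd}, along a subsequence, both have the same non-trivial limit on the translated interval $[t_\sigma,t_\sigma+1]$. This contradicts \eqref{levels}.

Corollary~\ref{Cdecay} now gives
$$
|\partial_\sigma w_\sigma(t)|\le Ce^{-\delta(t+\sigma/m)}\ ,\qquad t\in[t_\sigma,0]\ .
$$
Integrating in $\sigma$, we see that $w_\sigma$ converges exponentially fast, locally uniformly on $(-\infty,0]$, to a bounded solution $w_\infty$ to \eqref{ode}. The derivatives converge as well. Set
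$$
\lambda_\infty:=4^me^{w_\infty(0)}\ ,\qquad\omega:=w_\infty-mt-w_\infty(0)\ .
$$
Since $\lambda_\sigma e^{u_\sigma}\le C|x|^{-2m}\in L_1(\BB)$, dominated convergence shows that $\omega$ is a singular solution with $\lambda=\lambda_\infty$. As $s=\sigma+O(1)$, the convergence statements follow.

\textbf{Step 2: Uniqueness.} Let $\tilde w$ correspond to a singular solution, and assume that $d:=w_\infty-\tilde w$ satisfies $d(t_0)\ne0$ for some $t_0$. By Lemma~\ref{Lint}, the number of zeros of $d^\sigma$ in $(-\infty,t_0)$ is constant for large $\sigma$. Hence $d$ does not change sign near $-\infty$. Moreover, $N(d)\equiv m$ and
$$
-(Q(D)d)'=e^{w_\infty}-e^{\tilde w}=Vd
$$
with $\inf V>0$. As $Q(D)d$ is bounded, $d$ is integrable on $(-\infty,0)$. As $d'$ is bounded, $d\to0$, and so $V-e^{w_\infty}\to0$ as $t\to-\infty$. Lemma~\ref{Lred} yields a periodic solution with $|\kappa_m|\ge1$, contrary to Proposition~\ref{Pkey}.
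\end{proof}

\subsection{Behavior at the origin}

\begin{proof}[Proof of Theorem~\ref{T3}]
The function $\psi=w_\infty'$ is a bounded solution to the linearization at $w_\infty$. As in \eqref{psibc}, $\psi_0=m$ and $\psi_1=\dots=\psi_{m-2}=0$ at $t=0$. Hence $N(\psi)\ge m-2$ on $(-\infty,0)$.

By Lemma~\ref{Lred}, $\alpha(w_\infty)$ contains a periodic solution $\tilde w$ with $|\kappa_{m-2}|\ge1$. According to Lemma~\ref{Lroots}, at most $m-3$ roots of $P=\beta$ have a non-negative real part, so that $\tilde w\not\equiv\log\beta$. By (PB), $\alpha(w_\infty)$ consists of the translates of $\tilde w$. We take $p=\tilde w-w_\infty(0)$.
\end{proof}

\section{Turning points}\label{sec5}

\subsection{Oscillation around the end point}

\begin{proof}[Proof of Theorem~\ref{T2}~(i)]
We assume that $\lambda_\sigma-\lambda_\infty$ does not change sign for $\sigma\ge\sigma_0$, and show that $\beta\le H$.

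\textbf{Step 1: The intersection number is bounded.} Let $d^\sigma=w_\sigma-w_\infty$, so that $d^\sigma(0)=\log(\lambda_\sigma/\lambda_\infty)$. Let $Z(\sigma)$ be the number of zeros of $d^\sigma$ in $(-\infty,0)$. By Lemma~\ref{Lint}, $Z$ is constant between consecutive zeros of $\lambda_\sigma-\lambda_\infty$. These zeros are isolated by analyticity.

At such a zero $\sigma_1$, the first $m$ entries of $d^{\sigma_1}$ vanish at $t=0$. The next one does not, since $N\equiv m$. Hence there is $t_0<0$ such that $d^\sigma$ is strictly monotone on $[t_0,0]$ and $d^\sigma(t_0)\ne0$ for all $\sigma$ near $\sigma_1$. For $\sigma\ne\sigma_1$ near $\sigma_1$, the number $Z(\sigma)$ thus depends only on the sign of $d^\sigma(0)$. It follows that $Z$ is bounded on $[\sigma_0,\infty)$.

\textbf{Step 2: A positive Floquet solution.} Along a sequence $\sigma\to\infty$, suitable multiples of $d^\sigma$ converge to a non-trivial solution $z$ to the linearization at $w_\infty$. It satisfies $N(z)\equiv m$ and has finitely many sign changes. We may assume $z\ge0$ near $-\infty$. By Lemma~\ref{Lred}, there is a $T$-periodic solution $\tilde w$ whose space $E_m$ contains a non-trivial non-negative function.

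The non-negative elements of $E_m$ form a closed convex cone which contains no line and is invariant under translation by $T$. By the Perron--Frobenius theorem it contains some $\tilde z\not\equiv0$ with $\tilde z(t+T)=e^{\gamma T}\tilde z(t)$. Proposition~\ref{Pkey} and \eqref{dual} give $-\mu<\gamma<0$.

\textbf{Step 3: Averaging.} Put $V=e^{\tilde w}$ and $\phi=e^{\mu t/2}\tilde z$. Then
$$
\prod_{j=0}^{m-1}\big((j+\mu/2)^2-D^2\big)\phi=V\phi\ .
$$
The Green kernel $K_0$ of the operator on the left is even and positive, has a positive Fourier transform, and satisfies $\int K_0=1/H$. Since $|\gamma+\mu/2|<\mu/2$, we have $\phi=K_0*(V\phi)$, and in particular $\phi>0$. Therefore
$$
V(t)=\int_\RR K_0(\tau)V(t)V(t-\tau)\frac{\phi(t-\tau)}{\phi(t)}\,\rd\tau\ .
$$
Denote averages over a period by a bar. Integrating \eqref{ode} gives $\overline V=\beta$. We average the last identity in $t$. The substitution $(t,\tau)\mapsto(t-\tau,-\tau)$ inverts the quotient, and $a+1/a\ge2$ for $a>0$. With Parseval's identity we obtain
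$$
\beta\ge\overline{V\,(K_0*V)}\ge\beta^2/H\ ,
$$
as claimed.

Thus $\Lambda-\lambda_\infty$ changes sign infinitely often when $H<\beta$. The other assertions follow from the continuity of $\Lambda$.
\end{proof}

\subsection{Uniqueness in high dimensions}

For a classical solution, put $h=\Lambda(s)e^{U(s)}$ and $\Phi=\Phi[h]$. Let $\ell(s)$ be the largest eigenvalue of the compact self-adjoint operator $\varphi\mapsto\GG(h\varphi)$ on the radial functions in $L_2(\BB,h\,\rd x)$. It has a non-negative eigenfunction, depends continuously on $s$, and tends to $0$ as $s\to0$. If $\Lambda'(s)=0$, then $\partial_sU(s)$ is an eigenfunction for the eigenvalue $1$. So Theorem~\ref{T2}~(ii) follows once we know that $\ell<1$ along the curve.

In the rest of this section, $c$, $C$, $C_0$, $C_1$ are absolute constants.

\begin{lemma}\label{Lwin}
For every classical solution, and for $\omega$,
$$
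\Psi(\eta):=\int_{1/2}^1\Phi(a\eta)\,\frac{\rd a}a\le C_1m\log m\ ,\qquad\eta\in(0,1]\ .
$$
\end{lemma}

\begin{proof}
By Fatou's lemma it suffices to consider a classical solution $u$. Then $\Psi(0+)=0$, and $\Psi$ attains its maximum $A$ at some $\eta_0$. The first formula in \eqref{rep2} writes $A$ as an integral over $(a,\tau)\in(1/2,1)\times(0,1)$. Dividing the integrand by $A$ defines a probability measure $\mathbb P$, with expectation $\mathbb E$. Put $\xi=\tau a\eta_0$. For $\theta\in(0,1)$, the two formulas in \eqref{rep2} give
\begin{equation}\label{two}
1\ge\frac{\Psi(\theta\eta_0)}A=\theta^m\,\mathbb E\big[e^{u(\theta\xi)-u(\xi)}\big]\ ,\qquad
1\ge\frac{\Psi(\eta_0/2)}A\ge2^\mu\,\mathbb E\big[(1-2\tau)_+^{m-1}\big]\ .
\end{equation}
We have $\mu\ge1/2$, and $(1-2\tau)^{m-1}\ge3/4$ for $\tau\le1/(8m)$. The second inequality thus implies $\mathbb P(\tau>1/(8m))\ge1/20$.

On this event, $\xi\ge\eta_0/(16m)$. Choose $\theta=1/(256m)$. By monotonicity and \eqref{rep1},
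\begin{align*}
u(\theta\xi)-u(\xi)&\ge u(\theta\eta_0)-u\Big(\frac{\eta_0}{16m}\Big)\\
&\ge A\Big[(1-2\theta)^{m-1}-\Big(1-\frac1{16m}\Big)^{m-1}\Big]\ge\frac A{128}\ .
\end{align*}
The first inequality in \eqref{two} now gives $A\le128\,(m\log(256m)+\log20)$.
\end{proof}

\begin{proposition}\label{Pstable}
There is $C_0$ such that $\ell(s)\le C_0\,\mu\beta H^{-1}\log m$ for all $s>0$.
\end{proposition}

\begin{proof}
Let $\eta<1$ and $\varepsilon=\min\{1-\eta,1/(1+\mu)\}$. Since $\eta^\mu\Phi$ is non-decreasing, $\Phi\ge\Phi(\eta)/e$ on $[\eta,(1+\varepsilon)\eta]$. Lemma~\ref{Lwin} therefore yields
\begin{equation}\label{Phipt}
\Phi(\eta)\le Cm\log m\,\Big(1+\mu+\frac1{1-\eta}\Big)\ .
\end{equation}

Let $\varphi\ge0$ be an eigenfunction for $\ell(s)$. By Lemma~\ref{Lrep}, Leibniz' rule, and induction, the functions $U(s)$, $h$, $\varphi$, and $g:=\varphi^2$ are completely monotone in $\rho$. Moreover, $g$ vanishes to order $2m$ at $\rho=1$. Put $y:=(-\partial_\rho)^mg$. By Taylor's formula,
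$$
\frac{y(\eta)}{(1-\eta)^m}=\frac1{(m-1)!}\int_0^1\tau^{m-1}(\partial_\rho^{2m}g)(\eta+\tau(1-\eta))\,\rd\tau\ ,
$$
which is non-negative and non-increasing. Chebyshev's integral inequality for the measure $\eta^{\nu-1}(1-\eta)^m\rd\eta$ gives
\begin{equation}\label{cheb}
\int_0^1\frac{y\,\eta^{\nu-1}}{1-\eta}\,\rd\eta\le\frac{\nu+m}m\int_0^1y\,\eta^{\nu-1}\,\rd\eta\ .
\end{equation}
For any radial $f\in L_1(\BB)$, Taylor's formula for $g$ and Fubini's theorem show that
$$
(m-1)!\,c_m\int_0^1gf\,\xi^{\nu-1}\,\rd\xi=\int_0^1y\,\Phi[f]\,\eta^{\nu-1}\,\rd\eta\ .
$$
We apply this to $f=h$ and to $f=4^m\beta\rho^{-m}$, for which $\Phi[f]\equiv m$. Combining \eqref{Phipt}, \eqref{cheb}, and \eqref{HR}, we find
\begin{align*}
\int_\BB h\varphi^2\,\rd x&\le C_0\,\mu\log m\int_\BB\frac{4^m\beta\varphi^2}{|x|^{2m}}\,\rd x\\
&\le\frac{C_0\,\mu\beta\log m}H\int_\BB\varphi\,(-\Delta)^m\varphi\,\rd x\ .
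\end{align*}
Since $h\varphi=\ell(s)(-\Delta)^m\varphi$, the assertion follows.
\end{proof}

This completes the proof of Theorem~\ref{T2}~(ii).

\begin{remark}\label{Rexp}
By Lemma~\ref{Lup} and \eqref{HR}, the conclusion of Theorem~\ref{T2}~(ii) also holds whenever $(1-\theta)^mH>m!\,(\nu)_m\,m\log(1/\theta)$ for some $\theta\in(0,1)$. For $m=3$, the choice $\theta=0.15$ covers all $n\ge37$.
\end{remark}

\subsection{Beyond the Hardy--Rellich dimension}

In this subsection $m\to\infty$ and
\begin{equation}\label{range}
\tfrac12\log_2m\le\mu\le\log_2m\ .
\end{equation}
We put $q:=e^{w_\infty}/\beta$, $\rho_*:=\mu/(4m)$, and $t_*:=\log\rho_*$. We first show that $q$ has a narrow peak, and then that such a peak is unstable.

\begin{lemma}\label{Lpeak}
For $m$ large, there is an interval $I\subset(-\infty,t_*]$ of length at most $1/\mu$ such that $\int_Iq\,\rd t\ge c$.
\end{lemma}

\begin{proof}
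For $f\ge0$ on $(0,1]$, let $[f]$ be the supremum of the integrals of $f$ with respect to $\rd\eta/\eta$ over intervals of logarithmic length one. Define
$$
\mathcal Kf(t):=\int_\rho^1k_1(\rho/\eta)f(\eta)\,\frac{\rd\eta}\eta\ .
$$
By \eqref{conv}, $w_\infty'=m-\mathcal K\Phi$. By Lemma~\ref{Lwin} and \eqref{range}, $[\Phi]\le Cm\mu$. For $m$ large and $j\le2$, we have $|(\tau\partial_\tau)^jk_1|\le Cm\tau e^{-m\tau/2}$. Hence, for $X\ge0$,
\begin{equation}\label{Kest}
|D^j\mathcal Kf(t)|\le C[f]\,e^{-X/4}\qquad\text{if }m\rho/\eta\ge X\text{ on the support of }f\ .
\end{equation}
Taking $X=\mu/4$, we see that $w_\infty'\ge m/2$ on $[t_*,0]$.

\textbf{Step 1: Decomposition.} Fix a small absolute constant $\varepsilon\in(0,1)$. Integrating \eqref{ode} shows that the mean value of $q$ over long intervals tends to $1$. So there is a largest $t_1\le t_*$ with $\int_{t_1-1}^{t_1}q\,\rd t\ge\varepsilon$. Put $J=[t_1-1,t_1]$ and $\rho_1=e^{t_1}$.

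In the second formula of \eqref{conv}, split the integral at $\xi=\rho_1$ and $\xi=\rho_*$. This gives $\Phi=\Phi_1+\Phi_2+\Phi_3$, where the three terms come from $\xi\le\rho_1$, $\rho_1<\xi\le\rho_*$, and $\xi>\rho_*$. We estimate their contributions to $\mathcal K\Phi$ in $C^2(J)$ with \eqref{Kest}.
\begin{itemize}
\item The part of $\Phi_1$ on $\eta\le m\rho_1/\sqrt\mu$ contributes $o(m)$, since we may take $X=\sqrt\mu/e$. For larger $\eta$, only $\xi/\eta\le\sqrt\mu/m$ occurs, so that $\Phi_1(\eta)\le2^{-\mu}e^{3\sqrt\mu}\Phi(\eta/2)$. This part also contributes $o(m)$.
\item As $k_2$ is a probability density, the maximality of $t_1$ gives $[\Phi_2]\le\varepsilon m$. The contribution is at most $C\varepsilon m$.
\item Since $w_\infty'\ge m/2$ on $[t_*,0]$, we have $\Phi_3(\theta\eta)\le\theta^{m/2}\Phi_3(\eta)$ for $\theta<1$. The part of $\Phi_3$ on $\eta<9/10$ thus contributes $o(m)$.
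\end{itemize}
Let $b:=\mathcal K(\Phi_3\mathbf 1_{[9/10,1]})$. For $\varepsilon$ small and $m$ large, we have shown that
\begin{equation}\label{wb}
|D^j(w_\infty'-m+b)|\le m/16\quad\text{on }J\ ,\qquad j=0,1,2\ .
\end{equation}

\textbf{Step 2: Non-degeneracy.} With $Y=(m-2)\tau/(1-\tau)$, we have
$$
\tau\partial_\tau k_1=(1-Y)k_1\ ,\qquad(\tau\partial_\tau)^2k_1\le(1-3Y+Y^2)k_1\ .
$$
In the integral defining $b$ on $J$, $Y$ lies between $0.9\,m\rho$ and $1.15\,m\rho$. Consequently,
\begin{itemize}
\item $b'\ge b/4$ where $m\rho\le0.6$;
\item $b''\le-b/4$ where $0.6\le m\rho\le1.5$;
\item $b'\le-b/4$ where $m\rho\ge1.5$.
\end{itemize}
In each of these three ranges, the set $\{b\ge m/2\}$ is an interval. In view of \eqref{wb}, $J$ is a union of at most nine intervals, on each of which $|D^kw_\infty|\ge m/16$ for one $k\in\{1,2,3\}$.

\textbf{Step 3: Concentration.} Each of these intervals splits into at most five intervals on which either $|w_\infty'|\le\sqrt m$ or $|w_\infty'|\ge\sqrt m$. Those of the first kind have length at most $Cm^{-1/4}$. On those of the second kind, at least half of the integral of $q$ is carried within distance $m^{-1/2}$ of an end point. So some interval of length at most $Cm^{-1/4}\le1/\mu$ carries the mass $\varepsilon/90$.
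\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}~(iii)]
If $0<\mu<\frac12\log_2m$ and $m$ is large, then $n<n_1(m)$ by \eqref{asy}, and part~(i) applies. We may thus assume \eqref{range}.

Suppose that $\ell(s)<1$ for all $s$. Let $I$ be the interval of Lemma~\ref{Lpeak}, viewed in the variable $\rho$, and let $\rho_2\le\rho_*$ be its right end point. With $f=\mathbf 1_Ih$, Lemma~\ref{Lrep} and the bound $\ell<1$ give
$$
\int_0^1\Phi[f]^2\,\eta^{\mu-1}\,\rd\eta=c_m\int_0^1f\,(\GG f)\,\xi^{\nu-1}\,\rd\xi\le c_m\int_Ih\,\xi^{\nu-1}\,\rd\xi=:M\ .
$$
Letting $s\to\infty$, we obtain the same inequality for $h=\lambda_\infty e^\omega$.

For $\eta>\rho_2$, \eqref{rep2} gives $\Phi[f](\eta)\ge M\eta^{-\mu}(1-\rho_2/\eta)^{m-1}$. Hence
$$
M\rho_2^{-\mu}\int_{\rho_2}^1\tau^{\mu-1}(1-\tau)^{2m-2}\,\rd\tau\le1\ .
$$
The Beta distribution with parameters $(\mu,2m-1)$ has mean $\sim\mu/(2m)$ and standard deviation $\sim\sqrt\mu/(2m)$. As $\rho_2\le\mu/(4m)$, the last integral is at least $\frac12B(\mu,2m-1)$ for large $m$. Also $B(\mu,2m-1)\sim2^{-\mu}B(\mu,m)$. On the other hand, by Lemma~\ref{Lpeak},
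$$
M=\frac m{B(\mu,m)}\int_Ie^{\mu t}q\,\rd t\ge\frac{c\,m\,\rho_2^\mu}{B(\mu,m)}\ .
$$
Therefore $2^\mu\ge cm$, that is, $n\ge2m+2\log_2m-C$.

For smaller $n$, we conclude that $\ell(s)=1$ for some $s$. Write $(\lambda,u)=(\Lambda(s),U(s))$, and let $\varphi\ge0$ be a corresponding eigenfunction. Let $(\tilde\lambda,\tilde u)$ be any classical solution. As in \cite{LW14}, we test both equations with $\varphi$ and use convexity:
$$
\tilde\lambda\int_\BB\varphi e^{\tilde u}\,\rd x=\lambda\int_\BB\varphi e^u(1+\tilde u-u)\,\rd x\le\lambda\int_\BB\varphi e^{\tilde u}\,\rd x\ .
$$
Thus $\Lambda(s)=\lambda_*$.
\end{proof}

\appendix
\section{The constants and the characteristic roots}\label{app}

From \eqref{const} we get
$$
\partial_\mu\log\frac H\beta=\sum_{j=0}^{m-1}\frac\mu{(2j+\mu)(j+\mu)}>\frac1\mu\ ,\qquad
\frac H\beta=\frac{\Gamma(\mu)}{\Gamma(\mu/2)^2}\,\frac{\Gamma(m+\mu/2)^2}{\Gamma(m+1)\Gamma(m+\mu)}\ .
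$$
The first relation shows that $H/(\mu\beta)$ is increasing, and this quotient grows like $\mu^{m-1}$. By the second relation and Stirling's formula, $H/\beta$ is comparable to $2^\mu\sqrt\mu/m$, uniformly for $1\le\mu\le\sqrt m$. This gives \eqref{asy}.

It remains to prove the following fact, used for Theorem~\ref{T3}.

\begin{lemma}\label{Lroots}
If $m$ is large enough and $\mu\ge9/2$, then at most $m-3$ roots of $P=\beta$, counted with multiplicity, have a non-negative real part.
\end{lemma}

\begin{proof}
The function
$$
\frac{|P(i\xi)|}\beta=\frac\xi m\prod_{j=1}^{m-1}\Big(1+\frac{\xi^2}{j^2}\Big)^{1/2}\prod_{j=0}^{m-1}\Big(1+\frac{\xi^2}{(j+\mu)^2}\Big)^{1/2}
$$
is increasing in $\xi>0$ and equals $1$ at some $\xi_0$. It is at most $\sinh(\pi\xi)/(\pi m)$, and it is at least $2^{\xi/2}/m$ at integers $1\le\xi<m$. So $\xi_0\to\infty$ and $\xi_0/m\to0$ as $m\to\infty$, uniformly in $\mu\ge9/2$.

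The terms of \eqref{Theta} increase with $\mu$ and decrease with $j$. Comparing the sum with an integral, we get
$$
\Theta(\xi_0)\ge\frac92\Big(\arctan\frac m{\xi_0}-\arctan\frac9{2\xi_0}\Big)\longrightarrow\frac{9\pi}4\ .
$$
Hence $\Theta(\xi_0)>2\pi$ for large $m$.

Choose $\varepsilon>0$ so small that $P(-\varepsilon)<\beta$ and that no root lies on the line $\zeta=-\varepsilon+i\xi$. On this line $|P|$ is increasing in $\xi>0$ and equals $\beta$ at some $\xi_\varepsilon$. The continuous argument of $P$ which vanishes at $\xi=0$ tends to $0$ as $\xi\to\infty$. For $\varepsilon$ small, its value at $\xi_\varepsilon$ is $-(2\pi k+\phi)$ with an integer $k\ge1$ and $\phi\in(0,2\pi)$.

For $\xi<\xi_\varepsilon$, the real part of $1-P/\beta$ is positive, so the argument of $P-\beta$ increases by $(\pi-\phi)/2$ on $(0,\xi_\varepsilon)$. For $\xi>\xi_\varepsilon$, the real part of $1-\beta/P$ is positive, so it increases by $2\pi k+\phi+(\pi-\phi)/2$ on $(\xi_\varepsilon,\infty)$. The total increase is $(2k+1)\pi$.

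For a real polynomial of degree $2m$ with $r$ roots to the right of the line, the total increase is $(m-r)\pi$. Hence $r=m-1-2k\le m-3$.
\end{proof}

\end{document}
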